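\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\title{Near-optimal $\chi$-boundedness of even-hole-free graphs\\ without short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em hole} is an induced cycle of length at least four. We prove that if $\ell\ge 13$ is odd and $G$ is an even-hole-free graph with no hole of length less than $\ell$, then $\chi(G)\le\lceil\frac{\ell-7}{\ell-9}\omega(G)\rceil$. The same holds when only thetas and prisms are excluded in place of even holes. The excess over $\omega(G)$ is best possible up to a factor that tends to $2$ as $\ell$ grows.
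\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number. For a family $\cal F$ of graphs, $G$ is \textit{$\cal F$-free} if no induced subgraph of $G$ is isomorphic to a member of $\cal F$. Following Gy\'arf\'as \cite{gy}, a class is \textit{$\chi$-bounded}, with \textit{binding function} $\phi$, if all its members satisfy $\chi(G)\le\phi(\omega(G))$. See \cite{ss} for a survey.

A \textit{hole} is an induced cycle of length at least four. Graphs with no holes are called \textit{chordal}, and they are perfect. Chudnovsky and Seymour \cite{cs}, replacing a flawed argument in \cite{achrs}, proved that every even-hole-free graph has a vertex whose neighborhood is covered by two cliques. Hence these graphs satisfy $\chi(G)\le 2\omega(G)-1$. It is not known whether this bound is tight.

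Better bounds are known when one more configuration is forbidden. Kloks, M\"uller and Vu\v{s}kovi\'c \cite{kmv} obtained $\omega(G)+1$ for (diamond, even hole)-free graphs. The bound $\lceil\frac54\omega(G)\rceil$ was proved by Huang, Zhou and Chang \cite{hzc} for ($P_7$, even hole)-free graphs, and by Chen, Xu and Xu \cite{cxx} for (cap, even hole)-free graphs. Here a \textit{cap} is a hole together with a vertex that has exactly two neighbors on it, the two being adjacent.

In two subclasses, the ratio $\chi/\omega$ is known to approach $1$, up to rounding, as the holes become longer. A graph is \textit{$\ell$-holed} if all its holes have length $\ell$. Using the structure theorem of Cook et al.\ \cite{cook}, Wang and Wu \cite{ww} proved that
\begin{equation}\label{eq:ww}
\chi(G)\le\Big\lceil\frac{\ell}{\ell-1}\,\omega(G)\Big\rceil
\end{equation}
for $\ell$-holed graphs with $\ell\ge7$ odd. Liu, Sun and Wang \cite{lsw}, and Deng and Zhu \cite{dz}, proved (\ref{eq:ww}) for (cap, even hole)-free graphs with no hole shorter than $\ell$, answering a question from \cite{cxx}.

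Both of these subclasses have explicit structural descriptions. Even-hole-free graphs without short holes are far less rigid in general. For example, they include the layered wheels of Sintiari and Trotignon \cite{st}, which are $K_4$-free and have arbitrarily large treewidth. To our knowledge, no bound $c\,\omega(G)$ with $c<2$ was known for these graphs, however long the shortest hole. We show that the ratio approaches $1$ for all of them, and indeed for a larger class.

A \textit{theta} consists of two nonadjacent vertices joined by three internally disjoint paths, with no other edges. A \textit{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. In each, two of the three paths have the same parity. So even-hole-free graphs are (theta, prism)-free.

\begin{theorem}\label{main}
Let $\ell\ge13$ be odd, and let $G$ be a (theta, prism)-free graph with no hole of length less than $\ell$. Then
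\[
\chi(G)\le\Big\lceil\frac{\ell-7}{\ell-9}\,\omega(G)\Big\rceil .
\]
\end{theorem}

\begin{corollary}
Let $G$ be an even-hole-free graph.
\begin{enumerate}[(1)]
\item If every hole has length at least $13$, then $\chi(G)\le\lceil\frac32\omega(G)\rceil$.
\item If every hole has length at least $17$, then $\chi(G)\le\lceil\frac54\omega(G)\rceil$.
\item If every hole has length at least $2\omega(G)+9$, then $\chi(G)\le\omega(G)+1$.
\end{enumerate}
\end{corollary}

Replacing each vertex of $C_\ell$ by a clique of size $t$ gives an even-hole-free graph with $\omega=2t$ and $\chi-\omega\ge\frac{\omega}{\ell-1}$. Theorem \ref{main} gives $\chi-\omega\le\lceil\frac{2\omega}{\ell-9}\rceil$. It therefore determines the order of magnitude of the largest possible excess, but not the best constant. In particular, (\ref{eq:ww}) remains stronger on the two subclasses above. The theorem also leaves open the case of all even-hole-free graphs, and the conjecture in \cite{ww} that (\ref{eq:ww}) holds for $5$-holed graphs.

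The proof uses no decomposition theorem. Write $\ell=2p+9$. We show that a non-complete graph in the class has a clique cutset or a \textit{strip}. Roughly, a strip is a chordal piece of length at least $p$, attached to the rest of the graph through two cliques. To find one, we take a maximal connected set $R$ whose non-neighbors still contain a hole. This is a standard type of extremal choice, in the spirit of Tutte's peripheral cycles \cite{tutte}. As there is no theta or prism, the neighbors of $R$ are concentrated in two places. This yields a chordal region with a simple boundary, which we call a \textit{wedge}, and a smallest wedge contains a strip.

It remains to extend a coloring across the strip by changing the colors gradually. The idea of this step comes from the colorings of circular-arc graphs by Tucker \cite{tucker} and Valencia-Pabon \cite{vp}. Halld\'orsson and Konrad \cite{hk} used a similar extension lemma for interval graphs. We prove the version that we need.

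Section 2 contains notation and basic lemmas. In Section 3 we extend colorings across strips. In Section 4 we find a wedge. In Section 5 we find a strip and deduce Theorem \ref{main}.

\section{Preliminary}

Throughout, $p\ge2$ is an integer and $\ell=2p+9$. Let $\cal C$ be the class of (theta, prism)-free graphs with no hole of length less than $\ell$. The bound in Theorem \ref{main} equals $\omega(G)+\lceil\omega(G)/p\rceil$.

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We identify a vertex set with the subgraph it induces. Two disjoint sets are \textit{complete} (respectively, \textit{anticomplete}) to each other if all (respectively, no) edges between them are present. A \textit{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph.

We find thetas in the following way. Suppose that $u,v$ are nonadjacent, and that both have neighbors in each of three pairwise anticomplete connected subsets of $V(G)\setminus\{u,v\}$. Then shortest paths through these sets form an induced theta, and we say that the sets \textit{give a theta between $u$ and $v$}.

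The next facts are standard.

\begin{lemma}\label{chordal}
In a chordal graph, let $v$ be a vertex and $P$ an induced path.
\begin{enumerate}[(1)]
\item If $A$ is connected and $v\notin N[A]$, then $N(v)\cap N(A)$ is a clique.
\item If $v$ is an internal vertex of $P$, then every path with the same ends as $P$ meets $N[v]$.
\item The set $N[v]\cap P$ is empty or a subpath of $P$.
\end{enumerate}
\end{lemma}
\pf A failure of (1) or (3) gives a hole through $v$. If a path $Q$ violates (2), then $A=Q\cup(P\setminus N[v])$ violates (1). \qed

\begin{definition}
A {\em strip} in $G$ is a tuple $(M,K_1,K_2,Y)$ of pairwise disjoint vertex sets, the first three nonempty, such that
\begin{itemize}
\item $M$ is connected, $K_1,K_2,Y$ are cliques, and $N(M)=K_1\cup K_2\cup Y$;
\item $Y$ is complete to $M\cup K_1\cup K_2$;
\item $M\cup K_1$ and $M\cup K_2$ are chordal;
\item every path in $M$ from a vertex of $N(K_1)$ to a vertex of $N(K_2)$ has at least $p$ vertices.
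\end{itemize}
\end{definition}

Edges between $K_1$ and $K_2$ are allowed. Call a set $Z\subseteq V(G)$ a \textit{star} if some vertex of $Z$ is adjacent to all the other vertices of $Z$.

\begin{definition}
Let $Z$ be a star. A {\em $Z$-link} is an induced path $P=f_1\cdots f_m$ of $G\setminus N[Z]$, with $m\ge2$, for which there are $s,s'\in N(Z)$ such that either
\begin{itemize}
\item $s\ne s'$, $N(s)\cap P=\{f_1\}$ and $N(s')\cap P=\{f_m\}$; or
\item $s=s'$, $m\ge3$ and $N(s)\cap P=\{f_1,f_m\}$.
\end{itemize}
We call $s$ and $s'$ {\em anchors} of $P$. When $Z$ is clear, we say {\em link}.
\end{definition}

\begin{lemma}\label{links}
Let $G\in\cal C$ and let $Z$ be a star in $G$.
\begin{enumerate}[(1)]
\item Every link has at least $2p+4$ vertices, and at least $2p+7$ if its anchors are equal or adjacent.
\item Two distinct vertices of $N(Z)$ with a common neighbor outside $N[Z]$ are adjacent.
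\item Let $J$ be an induced path of $G\setminus N[Z]$ that contains no link. Let $t,t'\in N(Z)$, possibly equal, be adjacent to its first and last vertex respectively. Then $N(t)\cap J$ and $N(t')\cap J$ are subpaths with a common vertex. In particular, every vertex of $J$ is adjacent to $t$ or $t'$.
\item Let $D\subseteq V(G)\setminus N[Z]$ be connected and chordal, and suppose that it contains no link. Then $S=N(D)\cap N(Z)$ is a clique, and $D\cup S$ is chordal.
\end{enumerate}
\end{lemma}
\pf Two nonadjacent vertices of $N(Z)$ are joined by an induced path with at most three internal vertices, all in $Z$. So a link becomes a hole after adding at most five vertices, and at most two if its anchors are equal or adjacent. This proves (1). In the same way, a failure of (2) gives a hole of length at most six.

In (3), a gap in one of the two sets yields a link with equal anchors. If both sets are subpaths and they are disjoint, then the shortest subpath of $J$ meeting both is a link with distinct anchors.

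For (4), let $t,t'\in S$ be distinct. Apply (3) to an induced path in $D$ from a neighbor of $t$ to a neighbor of $t'$. We obtain a common neighbor of $t$ and $t'$ in $D$, so they are adjacent by (2). Thus $S$ is a clique. A hole in $D\cup S$ would meet $S$ in one vertex or in two adjacent vertices, and the rest of it would be a link in $D$. \qed

\section{Coloring of strips}

This section proves the following.

\begin{lemma}\label{extend}
Let $(M,K_1,K_2,Y)$ be a strip in a graph $G$, and let $q\ge\omega(G)+\lceil\omega(G)/p\rceil$. Then every $q$-coloring of $G\setminus M$ extends to a $q$-coloring of $G$.
\end{lemma}

We first treat a scheduling problem. There are $w$ objects, called \textit{tracks}, and $w+d$ colors. A \textit{labeling} gives distinct colors to the tracks, and the $d$ unused colors are \textit{free}. In a \textit{round}, every track is visited once, in an order that is known in advance and may depend on the round. When a track is visited, its label may be replaced by a color that is free at that moment.

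\begin{lemma}\label{relabel}
If $w\le dp$, then any labeling $\alpha$ can be turned into any labeling $\beta$ in $p+1$ rounds.
\end{lemma}
\pf A track $\tau$ is \textit{correct} if its current label is $\beta(\tau)$. We never relabel a correct track. Form a digraph on the colors in which each incorrect track $\tau$ is an arc from $\beta(\tau)$ to its current label. There are no loops, and all indegrees and outdegrees are at most one. A color with an outgoing arc and no incoming arc is free, since $\beta$ is injective. So the arcs are partitioned into directed cycles and $d$ maximal directed paths, one starting at each free color. We call these paths \textit{chains}; a chain may have no arcs. Assign a \textit{worker} to each chain.

Consider a round that is followed by $h$ more rounds. We plan its changes as follows, updating the digraph after each one. First, every worker whose chain has an arc acts.
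\begin{itemize}
\item \textit{Advance.} Give the first track of the chain the free color at its start. This track becomes correct, and the worker keeps the rest of the chain.
\end{itemize}
Then the other workers act in turn. Each of them has a free color $\gamma$ outside the image of $\beta$, and takes the first of the following options that is available.
\begin{itemize}
\item \textit{Open a cycle.} Choose a directed cycle. Let $\tau$ be its track that is visited first in this round, and let $\tau'$ be the next arc of the cycle. Give $\tau$ the label $\gamma$, and give $\tau'$ the old label of $\tau$. Then $\tau'$ becomes correct. The rest of the cycle becomes a chain, which the worker takes.
\item \textit{Split a chain.} If $h\ge1$ and some chain has more than $h$ arcs, give the label $\gamma$ to the track of that chain that is followed by exactly $h$ arcs. These $h$ arcs form a new chain, which the worker takes. The initial part stays with its previous worker.
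\item \textit{Rest.}
\end{itemize}

This plan can be carried out in the prescribed order of visits. Indeed, a track that has been relabeled is either correct or the last arc of a chain, so it is not chosen again in the same round. Each color that was free at the start of the round is assigned at most once. The only other assignments are those to the tracks $\tau'$, and each of these uses a color released earlier in the round by the corresponding $\tau$.

Suppose that a worker rests in one of the first $p$ rounds. At that point of the plan there are no cycles and every chain has at most $h$ arcs. So advancing in the remaining $h$ rounds makes all tracks correct.

Suppose instead that no worker rests in the first $p$ rounds. A worker who never splits corrects a track in each of these rounds. A worker who splits receives a chain with exactly as many arcs as there are rounds left. This chain is never split, and the worker advances in every later round. So this worker also corrects $p$ tracks. In total at least $dp\ge w$ tracks are corrected, and we reach $\beta$. \qed

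\medskip
\noindent{\it Proof of Lemma \ref{extend}.} Let $\varphi$ be a $q$-coloring of $G\setminus M$. Put $w=\omega(G)-|Y|$ and $d=q-\omega(G)$, so that $w\le dp$. Let $J$ be obtained from $G[M\cup K_1\cup K_2]$ by deleting the edges between $K_1$ and $K_2$. Then $J$ is connected, $\omega(J)\le w$, and the distance in $J$ between $K_1$ and $K_2$ is at least $p+1$. It suffices to color $J$ with the $w+d$ colors outside $\varphi(Y)$, in agreement with $\varphi$ on $K_1\cup K_2$.

We first show that $J$ is chordal. Let $M_i=M\cap N(K_i)$ for $i=1,2$. These two sets are disjoint, since $p\ge2$. As $K_i$ is a clique and $M\cup K_i$ is chordal, no two nonadjacent vertices of $M_i$ are joined by a path with interior in $M\setminus M_i$. For $i=2$, this shows that $M_2$ is connected. So $M_2$ lies in a component $A$ of $M\setminus M_1$. For $i=1$, it shows that $N(A)\cap M_1$ is a clique. This clique separates $A\cup K_2$ from $K_1$ in $J$. Hence no hole of $J$ meets both $K_1$ and $K_2$, and so $J$ is chordal.

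By Gavril's theorem \cite{gavril}, $J$ is the intersection graph of a family of subtrees of a tree. By the Helly property of subtrees, for $i=1,2$ there is a node $t_i$ common to the subtrees of all vertices of $K_i$. Number the nodes of the path from $t_1$ to $t_2$ by $1,\ldots,n$, and let $I$ be the set of vertices whose subtrees meet this path. The subtrees of a component of $J\setminus I$ have a connected union that misses the path. The node of the path nearest to this union belongs to the subtree of every neighbor of the component. So every component of $J\setminus I$ has a clique as its neighborhood. It follows that $J[I]$ is connected. Since chordal graphs are perfect, it also follows that any coloring of $J[I]$ with our $w+d$ colors extends to $J$.

Represent each vertex of $I$ by the closed real interval spanned by its nodes on the path. Prolong the intervals of $K_1$ to $0$, and those of $K_2$ to $n+1$. By the Helly property, $J[I]$ is the intersection graph of these intervals. For $0\le j\le p-1$, the intervals of the vertices at distance at most $j$ from $K_1$ in $J[I]$ have as their union a segment $[0,e_j]$, where $e_j\le n$. Put
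\[
x_0=0,\qquad x_j=e_{j-1}+\tfrac12\quad(1\le j\le p),\qquad x_{p+1}=n+1 .
\]
Let $0\le j\le p$. All intervals have integer ends, so a vertex whose interval contains $x_j$ is at distance at most $j$ from $K_1$. Hence that interval ends before $x_{j+1}$. Such an interval exists because $J[I]$ is connected. Thus $x_0<\cdots<x_{p+1}$, and no interval contains two of these points.

Partition $I$ into $w$ stable sets, some possibly empty, and regard them as tracks. The intervals of one track are closed and disjoint, so they leave infinitely many points of each $(x_{j-1},x_j)$ uncovered. Choose one such point for each track and each $j\in\{1,\ldots,p+1\}$, with all chosen points distinct. A sweep from $0$ to $n+1$ that visits each track at its chosen points consists of $p+1$ rounds.

Choose a labeling $\alpha$ in which the track containing $v$ has label $\varphi(v)$ for every $v\in K_1$. Choose $\beta$ in the same way for $K_2$. By Lemma \ref{relabel}, we can turn $\alpha$ into $\beta$ during the sweep. The label of a track is constant along each of its intervals, and we color the corresponding vertex with that label. Two intervals with a common point lie on different tracks, which have different labels at that point. So the coloring is proper, and it agrees with $\varphi$ on $K_1\cup K_2$. \qed

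\section{Existence of wedges}

In this section, $G\in\cal C$ is a non-complete graph with no clique cutset.

\begin{definition}
A {\em wedge} is a triple $(Z,F,r)$, where $Z$ is a star, $F\subseteq V(G)\setminus N[Z]$ and $r\in F$, such that
\begin{itemize}
\item $F$ is connected and chordal;
\item every vertex of $F\setminus N[r]$ has all its neighbors in $F\cup N(Z)$;
\item some $Z$-link in $F$ is not contained in $N[r]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{component}
Let $Z$ be a star and let $F$ be a chordal component of $G\setminus N[Z]$. Then $(Z,F,r)$ is a wedge for some $r$.
\end{lemma}
\pf The set $N(F)\subseteq N(Z)$ separates $F$ from $Z$, so it is not a clique. By Lemma \ref{links}(4), $F$ contains a link. Let $r$ be an end of this link. \qed

\begin{lemma}\label{wedge}
$G$ has a wedge.
\end{lemma}
\pf Let $z$ be a vertex with a non-neighbor. By Lemma \ref{component}, we may assume that $G\setminus N[z]$ has a hole. So we can choose a maximal connected set $R$ containing $z$ such that $W=V(G)\setminus N[R]$ contains a hole. Let $H$ be a hole in $W$. The set $N(R)$ separates $R$ from $W$, so it is not a clique. By the maximality of $R$,
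\begin{equation}\label{eq:max}
W\setminus N(x)\text{ is chordal for every }x\in N(R).
\end{equation}
In particular, every $x\in N(R)$ has a neighbor in $H$. Call $x$ \textit{pendant} if it has exactly one, a \textit{cap vertex} if it has exactly two and they are adjacent, and \textit{major} otherwise. The \textit{base} of a cap vertex is the edge formed by its neighbors in $H$.

\medskip
\noindent\textbf{Claim 1.} \textit{The neighbors in $H$ of the pendant vertices form a clique. Some vertex of $H$ belongs to the bases of all cap vertices.}

\smallskip
Any two vertices of $N(R)$ are joined by an induced path whose interior, possibly empty, lies in $R$. For two pendant vertices with distinct nonadjacent neighbors in $H$, this path and $H$ form a theta. For two cap vertices with disjoint bases, they form a prism. Finally, pairwise intersecting edges of a hole have a common end. This proves Claim 1.

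\medskip
For a major vertex $x$, an \textit{$x$-sector} is a subpath of $H$ with nonempty interior, whose ends are adjacent to $x$ and whose internal vertices are not. Its ends are nonadjacent, since $x$ has at least three neighbors in $H$. So an $x$-sector forms a hole with $x$. Every non-neighbor of $x$ in $H$ is an internal vertex of exactly one $x$-sector.

\medskip
\noindent\textbf{Claim 2.} \textit{Let $x$ be major, and let $x'\ne x$ be pendant or major. Then $x$ and $x'$ are adjacent or have a common neighbor in $H$.}

\smallskip
Suppose not. Let $Q$ be an $x$-sector containing a neighbor of $x'$. The ends of $Q$ are not adjacent to $x'$. If $x'$ has exactly one neighbor $v$ in $Q$, then $R\cup\{x'\}$ and the two components of $Q\setminus\{v\}$ give a theta between $x$ and $v$. If $x'$ has two nonadjacent neighbors in $Q$, take the part of $Q$ up to the first neighbor of $x'$, and the part from the last neighbor on. These parts and $R$ give a theta between $x$ and $x'$. Hence $x'$ has exactly two neighbors in $Q$, and they are adjacent.

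As $x'$ is not a cap vertex, there are two such sectors. Orient $H$ cyclically, and in each of the two sectors take the part from its start to the first neighbor of $x'$. Each part misses the last two vertices of its sector, so the two parts are disjoint and anticomplete. With $R$, they give a theta between $x$ and $x'$. This proves Claim 2.

\medskip
Suppose first that every vertex of $N(R)$ is a cap vertex or is complete to $H$. The vertices complete to $H$ form a clique, since $G$ has no $4$-hole. So there is a cap vertex $x$. Let $c$ belong to all the bases, and put $Z=\{x,c\}$. Then $N(R)\subseteq N[Z]$, and $N[Z]$ contains only three vertices of $H$. A component of $G\setminus N[Z]$ that meets $H$ lies in $W\setminus N(x)$. It is chordal by (\ref{eq:max}), and Lemma \ref{component} gives a wedge.

Otherwise one of the following two cases holds. In each, we choose $x\in N(R)$, a star $Z$ containing $x$, a hole $C$, and a vertex $c\in C\cap Z$. We write $B=N(R)\setminus N[Z]$.

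\medskip
\textbf{Case 1: some major vertex $x$ is not complete to $H$.}

Let $Z=\{x\}\cup(N(x)\cap H)$ and $c=x$. By Claim 2, every vertex of $B$ is a cap vertex. The bases of these vertices avoid $Z$ and have a common end. So they all lie in the interior of one $x$-sector $Q$; if $B=\emptyset$, let $Q$ be any $x$-sector. Let $C=Q\cup\{x\}$.

\medskip
\textbf{Case 2: every major vertex is complete to $H$, and there is a pendant vertex $x$.}

Let $c$ be the neighbor of $x$ in $H$, and let $C=H$. Let $Z$ consist of $x$ and the neighbors in $H$ of all pendant vertices. By Claim 1, $Z\cap H$ is a vertex or an edge, and $c$ is adjacent to the other vertices of $Z$. Again every vertex of $B$ is a cap vertex whose base avoids $Z$.

\medskip
In both cases, $C\setminus Z$ is a path $f_0f_1\cdots f_{m+1}$ in $W\setminus N(x)$, and $P=f_1\cdots f_m$ is a $Z$-link with anchors $f_0,f_{m+1}$. The bases of the vertices of $B$ are pairwise intersecting edges of $C\setminus Z$. Hence some vertex $r=f_i$, with $1\le i\le m$, is complete to $B$.

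Let $F_0$ be the component of $W\setminus N[Z]$ containing $P$. It is chordal by (\ref{eq:max}), and $N(F_0)\subseteq N(Z)\cup B$. Let $F$ be the union of $F_0\cap N[r]$ and those components of $F_0\setminus N[r]$ that meet $P$. Then $F$ is connected and chordal, it contains $P$, and $P\not\subseteq N[r]$. To show that $(Z,F,r)$ is a wedge, it remains to show that no vertex of $B$ has a neighbor in $F\setminus N[r]$.

Suppose that $y\in B$ has a neighbor in a component $D$ of $F_0\setminus N[r]$ that meets $P$. Reversing $P$ if necessary, we may assume that $i\le m-2$ and $f_{i+2},\ldots,f_m\in D$. We claim that $N[D]$ contains none of $f_0,\ldots,f_{i-1}$. Otherwise one of the sets $D$ and $D\cup\{f_0,\ldots,f_{i-2}\}$ is connected and contains neighbors of both $f_{i-1}$ and $f_{i+1}$. That set is anticomplete to $r$, contrary to Lemma \ref{chordal}(1) in the chordal graph $W\setminus N(x)$. So $D$ is anticomplete to $Z\cup\{f_0,\ldots,f_i\}$.

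Traverse the path $C\setminus\{c\}$ so that $f_0$ precedes $f_{m+1}$, and define three connected sets:
\begin{itemize}
\item $A_1$ is the part of $C\setminus\{c\}$ up to the first neighbor of $y$, which is $f_{i-1}$ or $f_i$;
\item $A_2$ is the union of $D$ and the part of $C\setminus\{c\}$ from $f_{m+1}$ on;
\item $A_3$ is $R$ in Case 1, and $R\cup\{x\}$ in Case 2.
\end{itemize}
The sets $A_1$ and $A_2$ are anticomplete, by the previous paragraph and because $C$ is a hole. They lie in $W$, so they are anticomplete to $R$. In Case 2 they are also anticomplete to $x$. Each of the three sets contains a neighbor of $y$ and a neighbor of $c$. Moreover $y$ is not adjacent to $c$, since $c\in Z$. So the three sets give a theta between $y$ and $c$, a contradiction. \qed

\section{Existence of strips}

This section proves the following structural result.

\begin{theorem}\label{structure}
Every non-complete graph $G\in\cal C$ with no clique cutset has a strip.
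\end{theorem}

By Lemma \ref{wedge}, $G$ has a wedge. Among all wedges, over all stars, choose $(Z,F,r)$ with $|F\setminus N[r]|$ minimum. All links below are $Z$-links.

\begin{lemma}\label{nolink}
$F\setminus N[r]$ contains no link.
\end{lemma}
\pf Suppose that a component $D$ of $F\setminus N[r]$ contains a link $P$. The set $K=N(D)\cap F$ is a clique, by Lemma \ref{chordal}(1). Let $r'$ be a vertex of $K$ that is not complete to $P$, if there is one, and otherwise let $r'$ be an end of $P$. In either case $K\subseteq N[r']$, $P\not\subseteq N[r']$, and $N[r']$ meets $D$. So $(Z,D\cup K,r')$ is a wedge with $|(D\cup K)\setminus N[r']|<|D|$, a contradiction. \qed

\medskip
Let $P=f_1\cdots f_m$ be a shortest link in $F$ that is not contained in $N[r]$, and let $s,s'$ be its anchors. Every link has at least $2p+4\ge8$ vertices. So the choice of $P$ implies the following.
\begin{itemize}
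\item[$(*)$] If an induced path in $F$ has fewer than $m$ vertices, and at most four of them lie in $N[r]$, then it contains no link.
\end{itemize}

\begin{lemma}\label{three}
$P\cap N[r]$ is a subpath with one, two or three vertices.
\end{lemma}
\pf By Lemmas \ref{nolink} and \ref{chordal}(3), it is a nonempty subpath $f_i\cdots f_j$. Suppose that $j\ge i+3$. Then $r\notin P$, and the induced path $f_1\cdots f_i\,r\,f_j\cdots f_m$ contains no link by $(*)$. By Lemma \ref{links}(3), each of its vertices is adjacent to $s$ or $s'$. This forces $i=1$ and $j=m$, contrary to $P\not\subseteq N[r]$. \qed

\medskip
Let $Y$ be the set of vertices of $G\setminus P$ that are complete to $P$. It is a clique, since $G$ has no $4$-hole. Let $X$ be the set of vertices of $F\setminus Y$ with a neighbor in $N(Z)\setminus Y$. As $s,s'\notin Y$, we have $f_1,f_m\in X$. Lemma \ref{links}(3) gives the following.
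\begin{itemize}
\item[$(**)$] If an induced path in $F\setminus Y$ has both ends in $X$ and contains no link, then it lies in $X$.
\end{itemize}

\begin{lemma}\label{apart}
No path in $X$ joins $f_1$ to $f_m$.
\end{lemma}
\pf We first show that no internal vertex $f_j$ of $P$ is in $X$. Let $t\in N(Z)$ be adjacent to $f_j$. By $(*)$ and Lemma \ref{three}, the path $f_1\cdots f_j$ contains no link. The only neighbor of $s$ on it is $f_1$. So $t$ is complete to this path, by Lemma \ref{links}(3). In the same way $t$ is complete to $f_j\cdots f_m$. Thus $t\in Y$, as required.

Now suppose that a path in $X$ joins $f_1$ to $f_m$. By Lemma \ref{chordal}(2), it contains a vertex $v\in N[f_3]$. By the first paragraph, $v\notin P$. Let $f_i$ and $f_j$ be the first and last neighbors of $v$ on $P$, so that $i\le3\le j$. The induced paths $f_1\cdots f_i\,v$ and $v\,f_j\cdots f_m$ contain no link, by $(*)$ and Lemma \ref{three}. So they lie in $X$ by $(**)$, and hence $i=1$ and $j=m$. By Lemma \ref{chordal}(3), $v$ is complete to $P$. This contradicts $X\cap Y=\emptyset$. \qed

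\medskip
Let $f_1,\ldots,f_a$ be the vertices of $P$ that precede $P\cap N[r]$. By Lemma \ref{three}, after reversing $P$ if necessary, we have $a\ge(m-3)/2$. Let $D$ be the component of $F\setminus N[r]$ containing $f_1,\ldots,f_a$, and put
\[
u=f_{a+1},\qquad K=N(D)\cap F,\qquad S=N(D)\cap N(Z).
\]
Then $N(D)=K\cup S$, $u\in K$ and $s\in S$. By Lemma \ref{chordal}(1), $K$ is a clique. By Lemmas \ref{nolink} and \ref{links}(4), $S$ is a clique and $D\cup S$ is chordal. Also $Y\subseteq D\cup K\cup S$, since $Y$ is complete to $f_1$. We define a number $b$ and sets $U$, $M$ and $K_1$ in two cases.

\medskip
\textbf{Case 1: $Y\subseteq S$.}

Put $b=1$ and $U=\{u\}$. Since $m\ge2p+4$, we have $a\ge p+1$. Let $M$ be the component of $D\setminus(Y\cup N(U))$ containing $f_1,\ldots,f_{a-1}$, and let
\[
K_1=(N(M)\cap S)\setminus Y .
\]
Then $K_1$ is a clique containing $s$.

\medskip
\textbf{Case 2: $Y\cap F\ne\emptyset$.}

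Put $b=2$ and $U=\{u,s\}$. For $y\in Y\cap F$, the induced path $f_1yf_m$ is too short to contain a link. By Lemma \ref{links}(3), $y$ is adjacent to both $s$ and $s'$. As $S$ is a clique, it follows that $s$ is complete to $Y$. It also follows, by Lemma \ref{links}(2), that $s$ and $s'$ are equal or adjacent. So $m\ge2p+7$ and $a\ge p+2$. Let $M$ be the component of $D\setminus(Y\cup N(U))$ containing $f_2,\ldots,f_{a-1}$, and let
\[
K_1=\big(N(M)\cap N(s)\cap(D\cup S)\big)\setminus Y .
\]
Then $K_1$ contains $f_1$, and it is a clique by Lemma \ref{chordal}(1) applied in $D\cup S$.

\medskip
In both cases $a\ge p+b$, and $U$ is complete to $Y$ and anticomplete to $M$. Let
\[
K_2=\big(N(M)\cap N(u)\cap F\big)\setminus Y .
\]
Then $K_2$ contains $f_a$, and it is a clique by Lemma \ref{chordal}(1) applied in $F$. The sets $M\cup K_1\subseteq D\cup S$ and $M\cup K_2\subseteq F$ are chordal.

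\begin{lemma}\label{complete}
$Y$ is complete to $M\cup K_1\cup K_2$, and $N(M)=K_1\cup K_2\cup Y$.
\end{lemma}
\pf Let $y\in Y$, and consider the star $Z'=U\cup\{y\}$. It contains the vertex $u$ of the clique $K$. It also contains a vertex of the clique $S$, namely $y$ in Case 1 and $s$ in Case 2. So $N(D)\subseteq N[Z']$. Suppose that some $v\in M$ is not adjacent to $y$. Then $v\notin N[Z']$, and the component of $G\setminus N[Z']$ containing $v$ lies in $D\setminus\{f_1\}$. By Lemma \ref{component}, this component yields a wedge that contradicts the choice of $(Z,F,r)$. Thus $y$ is complete to $M$.

Let $k\in K_2$, and let $g\in M$ be a neighbor of $k$. Both $k$ and $y$ are adjacent to the nonadjacent vertices $g$ and $u$. Since $G$ has no $4$-hole, $k$ is adjacent to $y$. In Case 2, the same argument with $s$ in place of $u$ applies to $K_1$. In Case 1, $K_1\cup Y$ lies in the clique $S$. This proves the first assertion, and hence $K_1\cup K_2\cup Y\subseteq N(M)$.

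Conversely, let $v\in N(M)\setminus Y$, and note that $v\notin U$. If $v\in D$, then $v\in N(U)$, so $v\in K_1\cup K_2$. If $v\in K$, then $v$ is adjacent to $u$, so $v\in K_2$. If $v\in S$, then $v\in K_1$, because in Case 2 the vertex $v$ is adjacent to $s$. \qed

\begin{lemma}\label{long}
Every path in $M$ from a vertex of $N(K_1)$ to a vertex of $N(K_2)$ has at least $p$ vertices.
\end{lemma}
\pf Suppose that $g_1\cdots g_n$ is a path in $M$ with $n\le p-1$, where $g_1$ is adjacent to $k_1\in K_1$ and $g_n$ is adjacent to $k_2\in K_2$. If $k_1\in S$, let $v=g_1$. Otherwise $k_1\in D$ and we are in Case 2; let $v=k_1$. In either event $v\in X\cap D$.

The set $M\cup\{v,f_1\}$ is connected and lies in $D\setminus Y$. An induced path in it from $f_1$ to $v$ contains no link, by Lemma \ref{nolink}. So this path lies in $X$, by $(**)$.

The set $\{v,g_1,\ldots,g_n,k_2,f_{a+1},\ldots,f_m\}$ is connected and lies in $F\setminus Y$. Since $a\ge p+b$, its size is at most
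\[
(b-1)+n+1+(m-a)\le m-1 .
\]
Its only possible members in $N[r]$ are $k_2$ and at most three vertices of $P$. By $(*)$ and $(**)$, an induced path in it from $v$ to $f_m$ lies in $X$. Thus $f_1$ and $f_m$ are joined by a path in $X$, contrary to Lemma \ref{apart}. \qed

\medskip
Since $p\ge2$, Lemma \ref{long} also shows that $K_1\cap K_2=\emptyset$. Therefore $(M,K_1,K_2,Y)$ is a strip, and Theorem \ref{structure} is proved.

\medskip
\noindent{\it Proof of Theorem \ref{main}.} Let $G\in\cal C$ and $q=\omega(G)+\lceil\omega(G)/p\rceil$. Suppose that $G$ is not $q$-colorable, and let $G'$ be a minimal induced subgraph that is not $q$-colorable. Then $G'\in\cal C$ is not complete and has no clique cutset. By Theorem \ref{structure}, it has a strip $(M,K_1,K_2,Y)$. By minimality, $G'\setminus M$ has a $q$-coloring. This coloring extends to $G'$ by Lemma \ref{extend}, a contradiction. \qed

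\medskip
The factor $2$ between our upper and lower bounds arises because the strip uses only the longer side of the link $P$. We close with a conjecture that would remove this factor for even-hole-free graphs.

\begin{conjecture}
For all sufficiently large odd $\ell$, every even-hole-free graph $G$ with no hole of length less than $\ell$ satisfies $\chi(G)\le\lceil\frac{\ell}{\ell-1}\omega(G)\rceil$.
\end{conjecture}

\end{document}
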